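\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{\Large\textbf{\MakeUppercase{Short Proofs for\\ Data-Driven Automation}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setstretch{1.1}

\begin{abstract}
Farboodi, Koh, and Xia (2026) determine when an economy whose machines learn from past production ends up fully automated. We give short proofs of their classification. Without spillovers, one change of variable makes the data of all automated tasks grow at a common rate and reveals the threshold between full and partial automation. With connected spillovers, one application of Jensen's inequality replaces a layered chaining argument. The proofs also give more: (i) above the threshold the automated share tends to zero, with no regularity condition on productivities; and (ii) labor's share of tasks decays as a power law under connected spillovers. At the threshold itself the original claim of full automation is false as stated, and we give a counterexample and a corrected statement.
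\end{abstract}

\section{Introduction}

Machines learn a task from records of that task being performed, and performing it creates more records. Does this loop eventually carry automation to every task, or does it concentrate capital on the few tasks that started ahead? \citet{FKX}, henceforth FKX, answer this question in terms of the elasticity of substitution across tasks $\sigma$, the elasticity of capital productivity with respect to data $\eta$, and the network along which data spills over.

Their main result is a classification of the long run, stated in three parts: full automation when substitution is weak (their Proposition 1), partial automation when it is strong (their Proposition 2), and full automation under connected spillovers (their Proposition 5). This paper gives a short, self-contained proof of all three, apart from one boundary case that we show to be false. The conclusions are as follows.

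\begin{enumerate}
\item \emph{Weak substitution:} Without spillovers and with $\sigma<1/\eta$, automation becomes complete and relative data stocks converge.
\item \emph{Strong substitution:} Without spillovers and with $\sigma>1/\eta$, the automated share tends to zero and relative data stocks diverge.
\item \emph{The threshold:} At $\sigma=1/\eta$, which FKX include in the first case, the outcome depends on how unequal the tasks are.
\item \emph{Contagion:} With connected spillovers, automation becomes complete for every $\sigma$. Labor's share of tasks is of order $t^{-\eta/(1-\eta)}$, as in the first case.
\end{enumerate}

Three observations do the work. First, if all tasks have effective data of the same order, then counting total output in two ways gives both full automation and its speed (Lemma \ref{lem:count}). This one count replaces FKX's separate arguments for complements, for weak substitutes, for spillovers, and for the asymptotic rate.

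Second, without spillovers, a suitable power of each task's data stock behaves like a \emph{clock}. The clocks of all automated tasks run at the same speed, and those of the other tasks run faster (Lemma \ref{lem:autarky}). When $\sigma<1/\eta$ the clocks run to infinity, so head starts are forgotten. When $\sigma>1/\eta$ they all tend to zero, which a lagging task can achieve only by using labor.

Third, with spillovers, we track the data that reaches a task in exactly $k$ steps. Jensen's inequality bounds the growth of this quantity from below by the corresponding quantity for $k+1$ steps. Connectedness controls the last member of the sequence, and induction then controls the first. No level sets of tasks or chains of overlapping neighborhoods are needed.

\textbf{Connection to the literature.} The model and the classification are due to FKX, and theirs is the only earlier proof we know of. We use none of their results as inputs, but we keep three of their ideas: differentiating the market-clearing condition at a fixed task, bounding a task's output by its share of aggregate data, and passing that bound through the network one step at a time. The model builds on the task framework of \citet{Zeira} and \citet{AR} and on learning by doing \citep{Arrow}. That substitutability decides whether learning leads to specialization already appears in \citet{Lucas}.

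Our clocks are borrowed from urn models. Urns with feedback $x^p$ change from balance to monopoly at $p=1$ \citep{KK,DFM}. A standard explanation is Rubin's embedding \citep{Davis}, which gives each urn its own clock and asks whether $\sum_x x^{-p}$ converges; see \citet{Oliveira} for an account. We use its deterministic counterpart with $p=\sigma\eta$. The additional feature here is labor, which speeds up the clocks of lagging tasks.

\section{A Task Model with Data}\label{sec:model}

We recall the economy of FKX, omitting time arguments when no confusion can arise.

\paragraph{Tasks and factors.} Tasks $i\in X=[0,1]$ carry Lebesgue measure $\mu$. Final output $Y$ is the CES aggregate of task outputs $y_i$ with elasticity $\sigma>0$. Capital $K>0$ and labor $L>0$ are in fixed supply. Task $i$ produces
\[
y_i=\psi^L l_i+\psi_i k_i,\qquad \psi_i=f_i\,\A_i^{\eta},
\]
from labor $l_i$ and capital $k_i$. Here $\psi^L>0$, $\eta\in(0,1)$, and $0<\underline f\le f_i\le\overline f<\infty$, and $\A_i$ is the task's \emph{effective data}.

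\paragraph{Data.} Task-level and aggregate data are
\[
D_i(t)=D_i(0)+\int_0^t y_i(s)\,ds,\qquad M(t)=\int_X D_i(t)\,di,
\]
with $D_i(0)\ge0$. In \emph{data autarky}, $\A_i=D_i$. With \emph{spillovers}, $\A_i=\int_X W(i,j)D_j\,dj$ for a measurable $W:X^2\to[0,1]$.

\begin{definition}[Equilibrium path]
An equilibrium path is a measurable path of allocations and factor prices $r,w>0$, defined for all $t\ge0$ and with finite data stocks, such that at each date: (i) every task uses only its cheapest factors and sells at $p_i=\min\{r/\psi_i,\,w/\psi^L\}$; (ii) demand is $y_i=Yp_i^{-\sigma}$; and (iii) $\int k_i\,di=K$ and $\int l_i\,di=L$.\footnote{With spillovers we use only dates $t>0$. It is therefore harmless if capital is useless, and so free, at date $0$.}
\end{definition}

\subsection{From Data to Automation}

Put $q=\psi^Lr/w$ and $a=Yr^{-\sigma}$. Then $p_i=r/\max\{\psi_i,q\}$, so
\begin{equation}\label{eq:demand}
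\dot D_i=y_i=a\max\{\psi_i,q\}^{\sigma}.
\end{equation}
Capital is used only where $\psi_i\ge q$, and labor only where $\psi_i\le q$. As in FKX, task $i$ is \emph{automated} if $\psi_i\ge q$, and $\mathcal L_t$ is the set of all other tasks.

Every task that uses labor produces $\ell:=aq^\sigma$. Counting split tasks fractionally, labor's share of tasks is therefore
\begin{equation}\label{eq:lambda}
\lambda_t:=\int_X\frac{\psi^Ll_i}{y_i}\,di=\frac{\psi^LL}{\ell}.
\end{equation}
We have $\mu(\mathcal L_t)\le\lambda_t\le1$, and $\mu(\mathcal L_t)=\lambda_t$ when the tasks with $\psi_i=q$ form a null set. In particular $y_i\ge\ell\ge\psi^LL$, so \emph{every $D_i$, and also $M$, tends to infinity}.

Write $u\asymp v$ if $u/v$ lies between two positive constants for all large $t$. When a task index appears, the constants and the starting date must be common to almost all tasks.

\begin{lemma}[Comparable data implies full automation]\label{lem:count}
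If $\A_i\asymp M$, then $\lambda_t\asymp t^{-\eta/(1-\eta)}$. In particular $\mu(\mathcal L_t)\to0$.
\end{lemma}

The idea is that capital drives total output up, while comparable tasks must be produced in comparable amounts. A fixed workforce can keep pace only by covering fewer tasks.

\subsection{Discussion}

\paragraph{D1: Paths.} Like the limit statements in FKX, ours concern equilibrium paths defined for all $t\ge0$. They hold on every such path. We do not address existence, except in Example \ref{ex:critical}.

\paragraph{D2: Scope.} FKX also study wages, non-asymptotic speed bounds, a planner, and capital accumulation. Those results are separate from the long-run classification, and we do not revisit them.

\section{Automation without Spillovers}\label{sec:autarky}

In this section $\A_i=D_i$ and, as in FKX, $f_i$ is weakly decreasing and $D_i(0)$ is strictly decreasing in $i$. Let $\gamma_t=1-\mu(\mathcal L_t)$ be the automated share and let $\kappa=K/(\psi^LL)$. For $t>0$, define the \emph{clock} of task $i$ by
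\[
z_i=\frac{D_i^{1-\sigma\eta}}{(1-\sigma\eta)f_i^\sigma}\quad\text{if }\sigma\eta\ne1,
\qquad
z_i=\frac{\log D_i}{f_i^\sigma}\quad\text{if }\sigma\eta=1.
\]

\begin{lemma}[Order, automation test, and clocks]\label{lem:autarky}
On every equilibrium path:
\begin{itemize}
\item[(i)] \textbf{Order.} If $i<j$, then $D_i>D_j$ and $\psi_i>\psi_j$ at all dates. Hence the automated tasks form an interval from $0$ to $\gamma_t\in(0,1)$, and $\lambda_t=1-\gamma_t$.
\item[(ii)] \textbf{Test.} Task $j\in(0,1)$ is automated if and only if
\begin{equation}\label{eq:test}
N_j:=\psi_j^{-\sigma}\int_0^j\psi_i^{\sigma-1}\,di\;\le\;\kappa(1-j).
\end{equation}
\item[(iii)] \textbf{Clocks.} We have $\dot z_i\ge a$, with equality whenever $i$ is automated.
\end{itemize}
\end{lemma}

\subsection{Weak Substitution}

\begin{proposition}[Full automation and convergent data ratios]\label{prop:weak}
If $\sigma<1/\eta$, then:
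\begin{itemize}
\item[(i)] \textbf{Automation.} $\gamma_t\to1$, and $1-\gamma_t\asymp t^{-\eta/(1-\eta)}$. If $\sigma\le1$, then $\gamma_t$ is nondecreasing.
\item[(ii)] \textbf{Data.} For $0\le i<j<1$, \ $D_i(t)/D_j(t)\to(f_i/f_j)^{\sigma/(1-\sigma\eta)}$.
\end{itemize}
\end{proposition}

This is FKX's Proposition 1 for $\sigma<1/\eta$, together with the rate in their Proposition 4. The clock of the worst task is at least as fast as that of the best, so the two have comparable data and Lemma \ref{lem:count} applies. Once two tasks are automated, their clocks differ by a constant. This gives both the existence and the value of the limit in (ii).

\subsection{Strong Substitution}

\begin{proposition}[Vanishing automation and divergent data ratios]\label{prop:strong}
If $\sigma>1/\eta$, then:
\begin{itemize}
\item[(i)] \textbf{Automation.} $\gamma_t\to0$.
\item[(ii)] \textbf{Data.} For every $j>0$, \ $D_0(t)/D_j(t)\to\infty$.
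\end{itemize}
\end{proposition}

This contains FKX's Proposition 2. That result assumes in addition that $f$ is ``$\sigma$-regular,'' meaning that $\frac{\sigma}{\sigma-1}f_i<\frac1i\int_0^if_j\,dj$ for all $i$ near $1$. It concludes that $\lim\gamma_t<1$, and it gives (ii) for tasks that eventually settle on one factor. Neither restriction is needed. The clocks force each task $j>0$ to use labor at arbitrarily late dates, and the test \eqref{eq:test} shows that a late retreat of capital is permanent.

\subsection{What Happens at the Threshold?}

FKX state their Proposition 1 for $\sigma\le1/\eta$. At equality, the exponent in their limit for data ratios is undefined, as is the exponent in the bound they use to prove full automation. Full automation can in fact fail.

\begin{example}[A boundary that never moves]\label{ex:critical}
Take $\sigma=2$, $\eta=\frac12$, $K=L=\psi^L=1$, and $D_i(0)=(5-4i)^2$. Let $f_i=1$ for $i\le\frac12$ and $f_i=\frac12$ otherwise. These primitives satisfy FKX's assumptions. Set $a=2/(4+t)$, $q^2=4+t$, and
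\[
D_i(t)=\begin{cases}(5-4i)^2(1+t/4)^2,& i\le\frac12,\\ (5-4i)^2+2t,& i>\frac12.\end{cases}
\]
Then $\psi_i^2\ge9(1+t/4)^2>q^2$ for $i\le\frac12$, and $\psi_i^2\le\frac94+\frac t2<q^2$ for $i>\frac12$. Equation \eqref{eq:demand} holds on both halves. Capital demand is $a\int_0^{1/2}\psi_i\,di=1$, and labor demand is $aq^2/2=1$. With $r=(Y/a)^{1/2}$ and $w=r/q$, this is an equilibrium path on which $\gamma_t=\frac12$ forever.
\end{example}

The failure is not caused by the jump in $f$, as the following corrected statement shows.

\begin{proposition}[Automation at the threshold]\label{prop:critical}
Let $\sigma=1/\eta$.
\begin{itemize}
\item[(i)] If $f_j^\sigma>(1-\eta)f_0^\sigma$ for all $j<1$, then $\gamma_t\to1$.
\item[(ii)] If $f_j^\sigma<(1-\eta)f_i^\sigma$ for some $0<i<j<1$, then $\gamma_t\not\to1$.
\end{itemize}
\end{proposition}

For continuous $f$, this decides whether automation becomes complete in every case except $f_1^\sigma=(1-\eta)f_0^\sigma$.

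\section{Automation with Spillovers}\label{sec:contagion}

Now let $\A_i=\int_XW(i,j)D_j\,dj$. No monotonicity of $f$ or of the initial data is assumed. Define $W^{(1)}=W$ and $W^{(k+1)}(i,j)=\int_XW(i,u)W^{(k)}(u,j)\,du$.

\begin{definition}[Connectedness, as in FKX]
$W$ is \emph{uniformly strongly connected} if $W^{(n)}\ge\varepsilon$ almost everywhere for some $n\ge1$ and $\varepsilon>0$.
\end{definition}

\begin{proposition}[Contagion and its speed]\label{prop:contagion}
Let $W$ be uniformly strongly connected. For every $\sigma>0$, every $\eta\in(0,1)$, and all integrable initial data, every equilibrium path satisfies
\[
\mu(\mathcal L_t)\le\lambda_t\asymp t^{-\eta/(1-\eta)}.
\]
In particular $\mu(\mathcal L_t)\to0$.
\end{proposition}

The last assertion is FKX's Proposition 5. They examine the speed under spillovers numerically; the rate above shows that its exponent depends on neither $\sigma$ nor $W$.

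To see why the result holds, suppose that task $i$ can reach a fixed fraction of all data in $k+1$ steps. Then the tasks it reaches in $k$ steps are, on average, rich in effective data. By convexity they produce a fixed fraction of all \emph{new} data. So $i$ soon reaches a fixed fraction of all data in $k$ steps, and eventually in one.

\section{Conclusion}

The long-run classification rests on whether tasks keep comparable amounts of effective data. In autarky the clocks show that they do below the threshold $\sigma=1/\eta$ and do not above it. Under connected spillovers, convexity shows that they always do. In both comparable cases the same count of output gives the same power law. It would be interesting to know how far that law survives when the number of steps needed to connect two tasks is unbounded.

\newpage
\appendix
\begin{center}\Large\textbf{APPENDIX}\end{center}

\paragraph{Organization.} Proofs follow the order of the text. Every function of time that we differentiate is locally absolutely continuous on $t>0$, and statements about derivatives hold for almost every $t$. Each integrand that we differentiate under an integral sign is nondecreasing in $t$, so Tonelli's theorem justifies the interchange.

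\section{Proofs}

\subsection{Section \ref{sec:model}: From Data to Automation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:count}}]
By hypothesis $\psi_i\asymp M^\eta$. Both factors are employed, so $q$ lies between the essential infimum and the essential supremum of $\psi$. Thus $q\asymp M^\eta$, and \eqref{eq:demand} gives $y_i\asymp\ell$. Counting total output first by task and then by factor, and using $M\to\infty$,
\[
\ell\;\asymp\;\int_Xy_i\,di\;=\;\psi^LL+\int_X\psi_ik_i\,di\;\asymp\;M^\eta .
\]
Since $\dot M=\int_Xy_i\,di\asymp M^\eta$, integration gives $M^{1-\eta}\asymp t$. By \eqref{eq:lambda}, $\lambda_t\asymp M^{-\eta}\asymp t^{-\eta/(1-\eta)}$.
\end{proof}

\subsection{Section \ref{sec:autarky}: Data Autarky}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:autarky}}]
(i) As long as $D_i\ge D_j$, we have $\psi_i\ge\psi_j$ and so $y_i\ge y_j$. The gap $D_i-D_j$ starts positive and therefore never shrinks. Hence $\psi$ is strictly decreasing across tasks, and at most one task has $\psi_i=q$. Both factors are employed, so $0<\gamma_t<1$.

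(ii) The market-clearing conditions are $K=a\int_0^\gamma\psi_i^{\sigma-1}di$ and $\psi^LL=aq^\sigma(1-\gamma)$. Their ratio gives
\[
q^{-\sigma}\int_0^\gamma\psi_i^{\sigma-1}\,di=\kappa(1-\gamma).
\]
If $\psi_j\ge q$, then $j\le\gamma$, and so $N_j\le\kappa(1-\gamma)\le\kappa(1-j)$. If $\psi_j<q$, then $j\ge\gamma$, and so $N_j>\kappa(1-\gamma)\ge\kappa(1-j)$.

(iii) By \eqref{eq:demand}, $\dot z_i=y_i/\psi_i^\sigma=a\max\{1,q/\psi_i\}^\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:weak}}]
Here every $z_i$ tends to infinity. Task $0$ is always automated, so $\dot z_0=a\le\dot z_1$. Hence $z_0\le2z_1$ eventually, which gives $D_0\asymp D_1$. Every $D_i$, and thus $M$, lies between $D_1$ and $D_0$. Lemma \ref{lem:count} now yields $1-\gamma_t\asymp t^{-\eta/(1-\eta)}$.

If $\sigma\le1$, both factors of $N_j$ in \eqref{eq:test} are nonincreasing in time. An automated task therefore stays automated, and $\gamma_t$ is nondecreasing.

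Finally, any two tasks $i<j<1$ are automated at all late dates, so $z_i-z_j$ is eventually constant. Thus $z_i/z_j\to1$, which is (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:strong}}]
Fix $j\in(0,1)$, and note that $\sigma>1$.

\medskip\noindent\textbf{\underline{Step 1: Task $j$ uses labor at arbitrarily late dates.}}
Here every $z_i$ is negative and tends to zero. Since $D_0>D_j$ and $f_0\ge f_j$, the difference $z_0-z_j$ is positive. A positive function that tends to zero is not eventually constant. By Lemma \ref{lem:autarky}(iii), $j$ is not automated at all late dates.

\medskip\noindent\textbf{\underline{Step 2: Capital does not return.}}
For $i\le j$, put $x_i=\psi_i/\psi_j\ge1$ and $g_i=\dot\psi_i/\psi_i=\eta y_i/D_i$. Whenever $j$ is automated, $y_i/y_j=x_i^\sigma$ and $D_i/D_j\le x_i^{1/\eta}$, so $g_i\ge x_i^{\sigma-1/\eta}g_j$. Because $\sigma>1/\eta$, there is a constant $C\ge0$ such that
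\[
x^{\sigma-1}\big[(\sigma-1)x^{\sigma-1/\eta}-\sigma\big]\ge x^{\sigma-1}-C\qquad\text{for all }x\ge1.
\]
Since $\int_0^jx_i^{\sigma-1}di=\psi_jN_j$, it follows that whenever $j$ is automated,
\[
\dot N_j=\frac1{\psi_j}\int_0^jx_i^{\sigma-1}\big[(\sigma-1)g_i-\sigma g_j\big]\,di
\;\ge\;g_j\Big(N_j-\frac{C}{\psi_j}\Big).
\]
Let $\theta=\kappa(1-j)$. By Step 1 and $\psi_j\to\infty$, there is a date $T$ at which $N_j>\theta$ and $C/\psi_j<\theta/2$. After $T$, we have $\dot N_j\ge0$ whenever $N_j\in[\theta/2,\theta]$, so $N_j$ never falls below $\theta$. Every $j'\in(j,1)$ then has $N_{j'}\ge N_j\ge\theta>\kappa(1-j')$ and fails the test \eqref{eq:test}. Thus $\gamma_t\le j$ for all $t\ge T$. As $j$ was arbitrary, $\gamma_t\to0$.

\medskip\noindent\textbf{\underline{Step 3: Data ratios diverge.}}
Each task $j>0$ eventually produces $\ell=\psi^LL/(1-\gamma_t)$, so $D_j(t)/t\to\psi^LL$. On the other hand, $K=a\int_0^\gamma\psi_i^{\sigma-1}di\le a\psi_0^{\sigma-1}$ gives $y_0\ge K\psi_0\to\infty$. Hence $D_0(t)/t\to\infty$.
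\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:critical}}]
Let $\tau=z_0$, which tends to infinity. Here $\psi_i^\sigma=f_i^\sigma e^{f_i^\sigma z_i}$ and $\psi_i^{\sigma-1}=(\psi_i^\sigma)^{1-\eta}$. For each fixed task, $z_i-\tau$ is nondecreasing, and it is constant while $i$ is automated.

(i) For each $j\in(0,1)$,
\[
N_j\le\psi_0^{\sigma-1}/\psi_j^\sigma=O\big(e^{[(1-\eta)f_0^\sigma-f_j^\sigma]\tau}\big)\to0 .
\]
So $j$ passes the test \eqref{eq:test} at all late dates.

(ii) If $\gamma_t\to1$, then $i$ and $j$ are automated at all late dates. For some $c>0$ we then have
\[
N_j\ge i\,\psi_i^{\sigma-1}/\psi_j^\sigma= c\,e^{[(1-\eta)f_i^\sigma-f_j^\sigma]\tau}\to\infty,
\]
which contradicts \eqref{eq:test}.
\end{proof}

\subsection{Section \ref{sec:contagion}: Spillovers}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:contagion}}]
Since $W\le1$, we have $\A_j\le M$ for every $j$. Hence $\overline fM^\eta$ bounds every $\psi_j$. It also bounds $q$, because capital is employed. By \eqref{eq:demand}, $\dot M\le a(\overline fM^\eta)^\sigma$ and $y_j\ge a(\underline f\A_j^\eta)^\sigma$. Therefore
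\[
y_j\ge c\,(\A_j/M)^s\,\dot M,\qquad\text{where } c=(\underline f/\overline f)^\sigma\text{ and } s=\max\{1,\sigma\eta\}.
\]
Let $E_i^k=\int_XW^{(k)}(i,j)D_j\,dj$. Then $E_i^1=\A_i$ and $E_i^{k+1}=\int_XW^{(k)}(i,j)\A_j\,dj$. Using $0\le W^{(k)}\le1$ and then Jensen's inequality,
\begin{equation}\label{eq:jensen}
\dot E_i^k=\int_XW^{(k)}(i,j)\,y_j\,dj
\;\ge\;c\,\dot M\int_X\Big(\frac{W^{(k)}(i,j)\,\A_j}{M}\Big)^{s}dj
\;\ge\;c\,\Big(\frac{E_i^{k+1}}{M}\Big)^{s}\dot M .
\end{equation}
Suppose that $E_i^{k+1}\ge bM$ for all $t\ge T$, where $b>0$. Integrating \eqref{eq:jensen} gives
\[
E_i^k(t)\ge cb^s\big(M(t)-M(T)\big)\ge\tfrac12cb^sM(t)\qquad\text{once }M(t)\ge2M(T).
\]
The new constant and the new starting date depend on $b$ and $T$ but not on $i$. For almost every $i$, connectedness gives $E_i^n\ge\varepsilon M$ at all dates. Applying the implication for $k=n-1,\dots,1$ yields $\A_i\asymp M$, and Lemma \ref{lem:count} completes the proof.
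\end{proof}

\end{document}
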